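# Global controllability of the primitive equations by finitely many localized heat sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional viscous primitive equations are globally approximately controllable, in any time and in every Sobolev norm, by heating and cooling inside an arbitrarily small ball. The control takes values in a fixed space of dimension at most 71, which depends only on the geometry. No control acts in the momentum equation. The horizontal domain may be the rotating sphere, a flat torus, or a closed oriented surface without Killing fields. On the sphere the only obstruction is the angular momentum, and on the torus it is the mean flow. The proof combines Lie brackets of heating profiles, a duality argument that produces localized forces, and a return method stabilized against the hydrostatic loss of derivatives.

## 1. Introduction

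We show that wind and temperature in a hydrostatic model of the atmosphere can be steered, between states of any size, by finitely many heat sources placed in a small region. The model is the system of primitive equations [14, 6], on which large-scale weather and climate computations are based.

Von Neumann [20] suggested that the climate could be controlled by altering its heat balance. Questions of this kind were later formulated as controllability problems by J.-L. Lions [13]; see also [9]. Agrachev [1] asked whether a viscous fluid can be controlled by an input that is both finite-dimensional and physically localized, with a control space independent of the viscosity. We answer the combination of these questions for the primitive equations: the control is thermal, localized, and finite-dimensional.

### 1.1. The controllability problem

Let $M$ be a closed, connected, oriented, smooth Riemannian surface, and let $\mathcal O=M\times(0,1)$, with points $(x,z)$. The horizontal velocity $v$, vertical velocity $w$, pressure $p$, and temperature $\theta$ satisfy
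$$
\begin{gathered}
\partial_tv+\nabla_vv+w\partial_zv+fv^\perp+\nabla p=\nu_1\Delta v+\nu_2\partial_z^2v,\\
\partial_zp=-\theta,\qquad \operatorname{div}v+\partial_zw=0,\\
\partial_t\theta+v\cdot\nabla\theta+w\partial_z\theta+\sigma w=\kappa_1\Delta\theta+\kappa_2\partial_z^2\theta+q+\sum_{j=1}^Nu_j(t)\eta_j,\\
\partial_zv=0,\quad w=0,\quad\theta=0\qquad\text{for }z\in\{0,1\}.
\end{gathered}\tag{1.1}
$$
The operators $\nabla,\operatorname{div},\Delta$ act in $x$. On vector fields, $\Delta$ is the nonpositive Hodge Laplacian, and $\perp$ is the rotation by $\pi/2$. The constants $\nu_i,\kappa_i$ are positive, $f\in C^\infty(M)$ is the Coriolis parameter, $\sigma\in\mathbb R$ describes a background stratification, and $q(x,z)$ is a given heat source.

Fix a nonempty open set $\omega\subset\mathcal O$. We seek profiles $\eta_1,\dots,\eta_N\in C_c^\infty(\omega)$ such that the scalar controls $u_j$ can bring the solution close to a prescribed state at a prescribed time.

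### 1.2. Notations

We extend $v$ evenly and $\theta$ oddly to the closed manifold $M\times(\mathbb R/2\mathbb Z)$. Compactly supported horizontal fields and temperatures in $\mathcal O$ are extended in the same way.

Let $V^k$ be the space of even horizontal $H^k$ fields with $\operatorname{div}\int_0^1v\,dz=0$, and let $\Theta^k$ be the space of odd $H^k$ functions. The state $y=(v,\theta)$ belongs to $X^k=V^k\times\Theta^k$, with norm
$$\|y\|_k=\|(1-\Delta-\partial_z^2)^{k/2}y\|_{L^2}.$$
The index $\infty$ denotes smooth elements. A subset of $V^\infty$, $\Theta^\infty$, or $X^\infty$ is called *closed* if it is relatively closed for the $H^1$ norm.

The orthogonal projection onto $V^0$ is $Pb=b-\nabla\pi$, where $\pi=\pi(x)$ solves $\Delta\pi=\operatorname{div}\int_0^1b\,dz$. It commutes with $\Delta$ and $\partial_z^2$. For $v\in V^k$ we put
$$w(v)=-\int_0^z\operatorname{div}v\,dz',\qquad U(v)=v+w(v)\partial_z,\qquad Q(v)=P\nabla_{U(v)}v.$$
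The three-dimensional field $U(v)$ is divergence-free and acts on functions as a derivation.

For $\eta\in\Theta^k$, let $\Phi_\eta$ solve $\partial_z^2\Phi_\eta=\eta$ with zero values at $z=0,1$:
$$\Phi_\eta=-(1-z)\int_0^zz'\eta\,dz'-z\int_z^1(1-z')\eta\,dz'.\tag{1.2}$$
The projected pressure force due to $\eta$, and the associated three-dimensional field, are
$$G\eta=\nabla\partial_z\Phi_\eta,\qquad U_\eta=U(G\eta)=\nabla\partial_z\Phi_\eta-(\Delta\Phi_\eta)\partial_z.$$
Every smooth even function $\psi$ satisfies
$$P\nabla\psi=G(\partial_z\psi).\tag{1.3}$$

With $g=(0,q)$, system (1.1) takes the form
$$\partial_ty+Ly+B(y,y)=g+\Big(0,\sum_ju_j\eta_j\Big),\tag{1.4}$$
where
$$
\begin{gathered}
Ly=\big(Av-G\theta,\ A'\theta+\sigma w(v)\big),\qquad B(y,y')=\big(P\nabla_{U(v)}v',\ U(v)\theta'\big),\\
Av=-\nu_1\Delta v-\nu_2\partial_z^2v+P(fv^\perp),\qquad A'=-\kappa_1\Delta-\kappa_2\partial_z^2.
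\end{gathered}
$$
We write $S_t$ for the local flow of (1.4) with $u=0$.

For a connected open set $D\subset M$, let $\mathcal K(D)$ be the space of its Killing fields. It has dimension at most three. We regard its elements as independent of $z$, and denote by $\Pi$ the $L^2$ projection onto $\mathcal K(M)$.

### 1.3. Main results

We assume that
$$\Pi A(1-\Pi)=0.\tag{1.5}$$
This condition holds in the standard geophysical settings, as Corollary 1.2 shows. Killing fields are orthogonal to $Q(v)$ and to $G\theta$. Hence every solution of (1.4), whatever the control, satisfies
$$\Pi v(t)=e^{-t\Pi A}\,\Pi v(0),\tag{1.6}$$
where the exponential is taken on $\mathcal K(M)$. Our main result says that there is no other obstruction.

**Theorem 1.1.** *There exist $\eta_1,\dots,\eta_{71}\in C_c^\infty(\omega)$, depending only on $M$ and $\omega$, with the following property. Assume (1.5), and let $q\in\Theta^\infty$, $T>0$, $\varepsilon>0$, and an integer $k\ge3$ be given. Let $y_0=(v_0,\theta_0)$ and $y_T=(v_T,\theta_T)$ in $X^k$ satisfy*
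$$\Pi v_T=e^{-T\Pi A}\,\Pi v_0.$$
*Then there is $u\in C_c^\infty((0,T);\mathbb R^{71})$ such that the solution of (1.4) with $y(0)=y_0$ exists in $C([0,T];X^k)$ and*
$$\|y(T)-y_T\|_k<\varepsilon.$$

**Corollary 1.2.** *The closure in $X^k$ of the set of states reachable at time $T$ is exactly the affine subspace given by (1.6) in each of the following cases.*

1. *$M$ is the unit sphere and $f$ is a multiple of the sine of the latitude. The subspace has codimension three.*
2. *$M$ is a flat torus and $f$ is constant. The subspace has codimension two.*
3. *$M$ has no nonzero Killing field and $f$ is arbitrary. The subspace is all of $X^k$.*

*Proof.* Condition (1.5) holds if $\Delta K$ and $P(fK^\perp)$ are Killing fields whenever $K$ is. This is immediate in the last two cases. On the sphere, $\Delta K=-2K$. The divergence-free field $P(fK^\perp)$ has curl $K\cdot\nabla f$, which is a spherical harmonic of degree one, so it is a Killing field. ∎

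**Remark 1.3.** The controls take both signs and may be large, and we give no estimate of their cost. Theorem 1.1 concerns interior heat sources in the idealized model (1.1). Control through the surface albedo is not considered.

### 1.4. Related literature and outline

The closest earlier results fall into three groups.

1) *Localized controls of infinite dimension.* Coron's return method gives global controllability of the Navier–Stokes equations with slip conditions [7] and on closed surfaces [8]. For no-slip walls, see the recent preprint [12]. Nersesyan and Rissel [15] control the planar Boussinesq system by a temperature source supported in a strip.

2) *Finite-dimensional controls acting everywhere.* The Agrachev–Sarychev method [2, 18] uses the nonlinearity to enlarge the set of available directions. A formulation through scaling limits is given in [11]. Boulvard, Gao, and Nersesyan [3] applied this approach to the primitive equations on the torus. They obtained approximate controllability by finitely many Fourier modes in the temperature equation. Their controls are supported in the whole domain.

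3) *Finite-dimensional localized controls.* Rissel [17] obtained such controls for the planar Boussinesq system. Buffe, Duca, and Parada [5] recently solved Agrachev's problem for the Navier–Stokes equations on $\mathbb T^2$ and $\mathbb T^3$, by combining saturation with the return method.

Theorem 1.1 localizes the controllability result of [3] to an arbitrary open set and extends it to curved horizontal domains. We know of no published global controllability result for the primitive equations with a localized control.

Two features of (1.1) obstruct the arguments used for non-hydrostatic fluids. Heating produces only horizontal gradients as forces. Moreover, the inviscid system, which governs fast flows, is ill-posed in Sobolev spaces [16]. Our proof has four ingredients.

a) Brackets of finitely many heating profiles generate all heat sources in a small box. The bracket and the scaling limits behind it come from [3].

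b) The Reynolds stresses of thermally driven flows generate all forces in the box that are orthogonal to its Killing fields.

c) Fast flows carry fluid into the box, where it is heated, and then carry it back. As in [7, 8], the horizontal transport uses potential flows. Combining such transport with large temperatures that drive the velocity is a technique of [15]. Here the term responsible for the loss of derivatives is supported in the box, and we cancel it by means of b).

d) Vertical viscosity gives access to the velocity on the two lids.

**Outline of the paper.** Section 2 contains the geometric constructions, which do not involve the evolution equation. Section 3.1 gives the stability estimate and the scaling limits. The temperature is controlled in Section 3.2, and Theorem 1.1 is concluded in Section 3.3.

## 2. Heating profiles, forces, and stirring fields

### 2.1. Preliminary constructions

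Choose local coordinates $(x_1,x_2)$ on $M$ in which the area form is $dx_1dx_2$. Take coordinate discs $D\Subset D'\Subset D''$, relatively compact in the chart, and open intervals $I\Subset J$, such that $D''\times J\Subset\omega$. Set
$$\Omega=D\times I.$$

For any smooth functions $a,b$,
$$[\nabla a,\nabla(a^2b)]-[\nabla(a^2),\nabla(ab)]+\tfrac13[\nabla(a^3),\nabla b]=4b|\nabla a|^2\nabla a.\tag{2.1}$$
To check this, put $X=\nabla a$, $Y=\nabla b$, $n=|X|^2$, and $s=X\cdot Y$. The three terms on the left are
$$
\begin{gathered}
a^2[X,Y]+2anY+2(bn+as)X,\\
-2a^2[X,Y]-2anY+2bnX,\\
a^2[X,Y]-2asX.
\end{gathered}
$$

Consider the four vector fields
$$\partial_1,\qquad\partial_2,\qquad x_1^2\partial_1-2x_1x_2\partial_2,\qquad x_2^2\partial_2-2x_1x_2\partial_1.\tag{2.2}$$
Each can be written on $D''$ as $\sum_{i=1}^24b_i|\nabla x_i|^2\nabla x_i$ with smooth $b_i$. Let $\mathcal A$ be the following list of 32 smooth functions on $D''$:

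- the six functions $x_i,x_i^2,x_i^3$;
- the 24 functions $b_i,x_ib_i,x_i^2b_i$ associated with the fields (2.2);
- one solution of $\Delta a=1$ and one solution of $\Delta a=x_1$.

By (2.1), the Lie algebra $\mathfrak g$ generated by $\{\nabla a:a\in\mathcal A\}$ contains the fields (2.2). Since
$$[x_1^2\partial_1-2x_1x_2\partial_2,\ x_1^n\partial_2]=(n+2)x_1^{n+1}\partial_2,$$
and likewise with the indices exchanged, we have
$$x_1^n\partial_2,\ x_2^n\partial_1\in\mathfrak g\qquad(n\ge0).\tag{2.3}$$

Next fix the following functions:

- $\chi\in C_c^\infty(D'')$ equal to one on $D'$;
- $\alpha_0\in C_c^\infty(D')$ equal to $x_1+x_2$ on $D$, and $\alpha_1\in C_c^\infty(D)$ with nonzero integral;
- a smooth function $\rho(z)$, positive on $I$ and zero elsewhere;
- $\gamma_-\in C_c^\infty(J)$ supported below $\overline I$, with $\int z\gamma_-\,dz=1$;
- $\gamma_+\in C_c^\infty(J)$ supported above $\overline I$, with $\int(1-z)\gamma_+\,dz=-1$;
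- $\gamma_0\in C_c^\infty(J)$ equal to $z^2/2$ near $\overline I$.

The profiles $\eta_1,\dots,\eta_{71}$ are
$$\chi a\gamma_\pm\quad(a\in\mathcal A),\qquad\chi\gamma_0,\qquad\alpha_iz^j\rho\quad(i=0,1;\ j=0,1,2).\tag{2.4}$$
We have not tried to minimize their number.

### 2.2. Localized heat sources

For $\eta,\eta'\in\Theta^\infty$, define
$$\{\eta,\eta'\}=U_\eta\eta'-U_{\eta'}\eta.$$

**Theorem 2.1.** *Let $\mathcal H\subset\Theta^\infty$ be a closed linear subspace that contains the profiles (2.4) and is stable under $\{\cdot,\cdot\}$. Then $C_c^\infty(\Omega)\subset\mathcal H$.*

*Proof.* Let $\mathcal D_0$ be the space of functions in $C_c^\infty(D)$ with zero integral. Among smooth functions $\eta$ with compact support in $D'\times\overline I$, define two spaces by conditions required for every $x$:
$$\mathcal E_-=\Big\{\eta:\int_0^1(1-z)\eta\,dz=0\Big\},\qquad\mathcal E_+=\Big\{\eta:\int_0^1z\eta\,dz=0\Big\}.$$

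**Step 1. Brackets that act as derivations.** For a vector field $X$ on $D'$, put
$$X_-=X-(z-1)(\operatorname{div}X)\partial_z,\qquad X_+=X-z(\operatorname{div}X)\partial_z.$$
The maps $X\mapsto X_\pm$ preserve Lie brackets, because $\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X$. An integration by parts in $z$ shows that $X_\pm\mathcal E_\pm\subset\mathcal E_\pm$.

Let $\eta=\chi a\gamma_-$ with $a\in\mathcal A$, and let $\eta'\in\mathcal E_-$. By (1.2), $\Phi_{\eta'}$ vanishes below $I$, so $U_{\eta'}\eta=0$. Also, $\Phi_\eta=(z-1)a$ near $D'\times\overline I$ in $D'\times J$. Thus
$$\{\eta,\eta'\}=(\nabla a)_-\eta'.$$
In the same way, $\{\chi a\gamma_+,\eta'\}=(\nabla a)_+\eta'$ for $\eta'\in\mathcal E_+$. It follows that
$$X_\pm(\mathcal H\cap\mathcal E_\pm)\subset\mathcal H\cap\mathcal E_\pm\qquad(X\in\mathfrak g).\tag{2.5}$$
Since $(\nabla a)_--(\nabla a)_+=(\Delta a)\partial_z$, the last two members of $\mathcal A$ give
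$$\eta\in\mathcal H\cap\mathcal E_-\cap\mathcal E_+\quad\Longrightarrow\quad\partial_z\eta,\ x_1\partial_z\eta\in\mathcal H\cap\mathcal E_-\cap\mathcal E_+.\tag{2.6}$$

**Step 2. Horizontal dependence.** Let $\beta(z)$ be smooth and supported in $\overline I$, with $\int z\beta=0$ or $\int(1-z)\beta=0$. Suppose that for each compact subset of $D$ there is $\alpha\in C_c^\infty(D')$, equal to $x_1+x_2$ near that subset, with $\alpha\beta\in\mathcal H$. We claim that $\mathcal D_0\beta\subset\mathcal H$.

The fields (2.3) are divergence-free. Applying two of them in succession and using (2.5), we obtain
$$\partial_1(\varphi\,\partial_2\alpha)\beta\in\mathcal H,\qquad\partial_2(\varphi\,\partial_1\alpha)\beta\in\mathcal H$$
for every monomial $\varphi$. By closedness, this holds for every $\varphi\in C_c^\infty(D)$. Choosing $\alpha=x_1+x_2$ near $\operatorname{supp}\varphi$ yields $(\partial_i\varphi)\beta\in\mathcal H$ for $i=1,2$. Every element of $\mathcal D_0$ is the divergence of a field compactly supported in $D$, so the claim follows.

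**Step 3. Vertical dependence.** Let $p_n$ be the monic orthogonal polynomials for $\rho\,dz$, and let $\beta_n=p_n\rho$. We prove by induction that $\mathcal D_0\beta_n\subset\mathcal H$ for all $n$.

Choose nonzero polynomials $\ell_\pm$ of degree at most one with $\int z\ell_+\rho=0$ and $\int(1-z)\ell_-\rho=0$. They are linearly independent, since no nonzero polynomial of degree at most one is orthogonal to both $1$ and $z$. Step 2 with $\alpha=\alpha_0$ applies to $\ell_\pm\rho$ and to $\beta_2$. This proves the assertion for $n\le2$.

Suppose that it holds up to some $n\ge2$, and let $\alpha\in\mathcal D_0$. Then $\alpha\beta_n\in\mathcal E_-\cap\mathcal E_+$, so (2.6) gives $\alpha\beta_n''\in\mathcal H$. We have $\Phi_{\alpha\beta_n''}=\alpha\beta_n$, while $U_{\chi\gamma_0}$ vanishes over $D'$. Therefore
$$\{\chi\gamma_0,\alpha\beta_n''\}=(\Delta\alpha)\,z\beta_n\in\mathcal H.$$
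The function $z\beta_n-\beta_{n+1}$ is a combination of $\beta_0,\dots,\beta_n$, and $\Delta\alpha\in\mathcal D_0$. Hence $(\Delta\alpha)\beta_{n+1}\in\mathcal H$.

Given a compact subset of $D$, we can choose $\alpha\in\mathcal D_0$ with $\Delta\alpha=x_1+x_2$ near it: cut off a local solution and adjust the integral elsewhere in $D$. Step 2 now completes the induction.

Polynomial multiples of $\rho$ are dense in $H_0^1(I)$. Indeed, for $\beta\in C_c^\infty(I)$ one can approximate $\beta/\rho$ by polynomials in $C^1(\overline I)$. Thus
$$\mathcal D_0\beta\subset\mathcal H\qquad\text{for every smooth }\beta\text{ supported in }\overline I.\tag{2.7}$$

**Step 4. Horizontal averages.** Any $\beta\in C_c^\infty(I)$ can be written as $\beta=p\rho+\tilde\beta'$, where $\deg p\le2$, the smooth function $\tilde\beta$ is supported in $\overline I$, and $\int\tilde\beta=\int z\tilde\beta=0$. For this, choose $p$ so that $\beta-p\rho$ is orthogonal to $1,z,z^2$.

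Take $\alpha\in\mathcal D_0$ with $\int x_1\alpha=\int\alpha_1$. By (2.6) and (2.7), both $x_1\alpha\tilde\beta'$ and $(\alpha_1-x_1\alpha)\tilde\beta'$ belong to $\mathcal H$. Since $\alpha_1p\rho\in\mathcal H$, we get $\alpha_1\beta\in\mathcal H$. Together with (2.7), this gives all products of elements of $C_c^\infty(D)$ and $C_c^\infty(I)$. Their span is dense in $C_c^\infty(\Omega)$. ∎

### 2.3. Localized forces

**Definition 2.2.** Let $O=D_*\times I_*$, where $D_*\subset M$ is open and connected and $I_*\subset(0,1)$ is an open interval. A closed convex cone $\mathcal V\subset V^\infty$ is an *$O$-cone* if

1. $G\eta\in\mathcal V$ for every $\eta\in C_c^\infty(O)$;
2. $-Q(\xi)\in\mathcal V$ whenever $\xi\in\mathcal V$ and $-\xi\in\mathcal V$.

**Theorem 2.3.** *Every $O$-cone contains $Pb$ for each horizontal field $b\in C_c^\infty(O)$ that is orthogonal to $\mathcal K(D_*)$.*

*Proof.* Let $\ell$ be an $H^1$-continuous linear functional on $V^\infty$ that is nonnegative on the cone. By the Hahn–Banach theorem, it suffices to show that $\ell(Pb)=0$.

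Define a distributional horizontal field $Y$ on $O$ by $\langle Y,b'\rangle=\ell(Pb')$. Let $\mathsf S$ be its horizontal symmetric covariant derivative. By the first condition of Definition 2.2, $\ell$ vanishes on $G(C_c^\infty(O))$. Together with (1.3), this gives
$$\operatorname{tr}\mathsf S=\operatorname{div}Y=0.$$

For $\Phi\in C_c^\infty(O)$, set $\xi=G(\partial_z^2\Phi)=\nabla\partial_z\Phi$, so that $w(\xi)=-\Delta\Phi$. The second condition and an integration by parts give
$$0\le\ell(-Q(\xi))=\langle\mathsf S,\xi\otimes\xi\rangle+\langle\partial_zY,w(\xi)\xi\rangle.$$
Apply this to the real and imaginary parts of
$$\Phi=\lambda^{-2}\varphi\,e^{i\lambda(h(x)+cz)},$$
where $\varphi\in C_c^\infty(O)$ and the smooth function $h$ are real, and $c\in\mathbb R$. When the two inequalities are added, the oscillating factors cancel. The resulting test functions converge in $C_c^\infty(O)$ as $\lambda\to\infty$, and we obtain
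$$c^2\langle\mathsf S,\varphi^2\nabla h\otimes\nabla h\rangle-c\,\langle\partial_zY,\varphi^2|\nabla h|^2\nabla h\rangle\ge0\qquad(c\in\mathbb R).$$

The coefficient of $c$ must vanish. Squares of test functions span all test functions, so taking for $h$ the local coordinates shows that $\partial_zY=0$.

The coefficient of $c^2$ is nonnegative. If $(h_1,h_2)$ are local isothermal coordinates, then $\sum_i\nabla h_i\otimes\nabla h_i$ is a multiple of the metric. Since $\mathsf S$ is trace-free, both $\mathsf S(\nabla h_i,\nabla h_i)$ vanish. The same argument for $(h_1+h_2,h_1-h_2)$ gives $\mathsf S=0$.

Killing's equation is overdetermined elliptic, so $Y$ is smooth. Thus $Y\in\mathcal K(D_*)$ and $\ell(Pb)=\langle Y,b\rangle=0$. ∎

### 2.4. Convection strategy

Let $\mathcal V$ be an $\Omega$-cone. We call $W\in V^\infty$ a *stirring field* if
$$\pm W\in\mathcal V,\qquad\pm Q(W)\in\mathcal V,\qquad\partial_zW|_{\mathcal O}\in C_c^\infty(\Omega).\tag{2.8}$$
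Real multiples of stirring fields are stirring fields.

**Theorem 2.4.** *There is a finite set $Z\subset M$ such that every point of $(M\setminus Z)\times(0,1)$ is carried into $\Omega$ by a finite composition of flows of fields $U(W)$, with each $W$ a stirring field.*

*Proof.* We use the following consequence of the inverse function theorem. If a family of vector fields spans the tangent space at each point of a connected manifold, then compositions of its local flows join any two points.

**Step 1. Overturning cells.** Let $a\in C_c^\infty(D)$, $\gamma\in C_c^\infty(I)$, and $\Gamma=\Phi_\gamma$. Set
$$W=G(a\gamma)=\Gamma'\nabla a,\qquad U(W)=\Gamma'\nabla a-\Gamma(\Delta a)\partial_z.$$
Then $\pm W\in\mathcal V$ and $\partial_zW=\gamma\nabla a$. Moreover,
$$\nabla_{U(W)}W=\nabla\psi-\Gamma\gamma\,(\Delta a)\nabla a,\qquad\psi=\tfrac12(\Gamma')^2|\nabla a|^2.$$
As $\partial_z\psi\in C_c^\infty(\Omega)$, identity (1.3) gives $\pm P\nabla\psi\in\mathcal V$. The second term is supported in $\Omega$. It is orthogonal to $\mathcal K(D)$, because
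$$(\Delta a)\nabla a=\operatorname{div}\big(\nabla a\otimes\nabla a-\tfrac12|\nabla a|^2\,\mathrm{Id}\big).$$
By Theorem 2.3, $W$ is a stirring field.

Fix $z_0\in(0,1)$. If $\gamma\ge0$ is nonzero and supported strictly on one side of $z_0$, then $\Gamma(z_0)\ne0$ and $\Gamma'(z_0)\ne0$ by (1.2). The values of $\nabla a$ and $\Delta a$ at a point of $D$ are arbitrary. Hence these fields span the tangent space everywhere in $D\times(0,1)$, and every point of this column can be carried into $\Omega$.

**Step 2. Horizontal potential flows.** Regard $M$ as a compact Riemann surface. By the Riemann–Roch theorem [10], there is a nonconstant meromorphic function $F_0$ whose only pole lies in $D$.

For $F$ in the complex span of $F_0,\dots,F_0^4$, choose a smooth function $\tilde F$ on $M$ that agrees with $F$ outside a compact subset of $D$. Then $\Delta\tilde F$ is supported in $D$ and has zero integral. So there is a complex vector field $c\in C_c^\infty(D)$ with $\operatorname{div}c=-\Delta\tilde F$. Both choices can be made linear in $F$.

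Since $\dim\mathcal K(D)\le3$, we can fix a nonconstant $F$ for which $c$ is orthogonal to $\mathcal K(D)$. Write $\tilde F=\pi_1+i\pi_2$ and $c=c_1+ic_2$. Let $D_0\subset D$ be a closed disc outside which $\tilde F=F$ and $c=0$.

Take $\gamma\in C_c^\infty(I)$ with $\int\gamma=1$, and define
$$W_j=\nabla\pi_j+\gamma c_j=P(\gamma c_j),\qquad j=1,2.$$
Theorem 2.3 gives $\pm W_j\in\mathcal V$, and therefore $-Q(W_j)\in\mathcal V$.

To obtain the other sign, set
$$b_j=\nabla_{U(W_j)}W_j-\tfrac12\nabla|\nabla\pi_j|^2.$$
Then $b_j\in C_c^\infty(\Omega)$ and $Pb_j=Q(W_j)$. Furthermore,
$$\int_0^1(b_1+b_2)\,dz=\operatorname{div}\sum_{j=1}^2\Big(\int_0^1W_j\otimes W_j\,dz-\tfrac12|\nabla\pi_j|^2\,\mathrm{Id}\Big).$$
By the Cauchy–Riemann equations, the symmetric tensor on the right vanishes outside $D_0$. Thus $b_1+b_2$ is orthogonal to $\mathcal K(D)$, and $Q(W_1)+Q(W_2)\in\mathcal V$ by Theorem 2.3. Adding $-Q(W_2)$ or $-Q(W_1)$ shows that $W_1$ and $W_2$ are stirring fields.

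Let $Z$ be the finite set of critical points of $F$. Over $M\setminus(D_0\cup Z)$, the fields $U(W_j)=\nabla\pi_j$ are horizontal and linearly independent. This set is connected and meets $D$. Hence every point over it can be carried into $D\times(0,1)$, where Step 1 applies. ∎

## 3. Proof of the main result

### 3.1. Well-posedness and scaling limits

Apart from the diffusion terms, $L$ loses at most one derivative. Thus
$$\langle Ly,y\rangle_k\ge c\|y\|_{k+1}^2-C\|y\|_k^2.$$
For $k\ge3$, the usual product estimates give
$$\|B(y,y')\|_{k-1}\le C\|y\|_k\|y'\|_k,\qquad\|B(y,y)\|_{k-1}\le C\|y\|_3\|y\|_k.\tag{3.1}$$
So (1.4) is a semilinear parabolic equation that is locally well-posed in $X^k$. Its solutions are smooth at positive times, and they continue as long as their $X^3$ norm stays bounded. We shall not need a global existence theorem.

We also use the familiar anisotropic inequality (cf. [6])
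$$\Big\|\Big(\int_0^z\varphi\,dz'\Big)\psi\Big\|_0^2\le C\|\varphi\|_0\|\varphi\|_1\|\psi\|_0\|\psi\|_1,$$
which follows from the Hölder, Minkowski, and Ladyzhenskaya inequalities on $M$. Combined with the three-dimensional Sobolev and Agmon inequalities, it yields
$$\|B(y,y)\|_0\le C\|y\|_1\|y\|_2,\qquad\|B(y,y)\|_1\le C\|y\|_1^{1/2}\|y\|_2\|y\|_3^{1/2}.\tag{3.2}$$

**Proposition 3.1.** *There are constants $c_0,C_0>0$ with the following property. Let $h$ and $\bar y=(\bar v,\bar\theta)$ be smooth paths in $X^\infty$ on $[0,\tau]$, and let $\mu\in(0,1]$. Put*
$$
\begin{gathered}
r=\partial_t\bar y+L\bar y+B(\bar y,\bar y)-h,\qquad|(v,\theta)|_\mu=\|(v,\mu\theta)\|_1,\\
\Lambda=\int_0^\tau\big(\mu^{-2}+\|(\bar v,\mu\bar\theta)\|_{C^1}^2\big)\,dt.
\end{gathered}
$$
*Suppose that $y_0\in X^\infty$ and*
$$E:=e^{C_0\Lambda}\Big(|y_0-\bar y(0)|_\mu+\int_0^\tau|r|_\mu\,dt\Big)<c_0.$$
*Then the solution of $\partial_ty+Ly+B(y,y)=h$ with $y(0)=y_0$ is smooth on $[0,\tau]$ and satisfies $|y(t)-\bar y(t)|_\mu\le E$.*

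*Moreover, let smooth states $y^n$ converge in $X^1$ to a smooth state $y$ whose uncontrolled solution exists on $[0,\tau]$. If $t_n\to t\in(0,\tau)$, then $S_{t_n}y^n\to S_ty$ in every $X^k$.*

*Proof.* Set $d=(v-\bar v,\mu(\theta-\bar\theta))$. This rescaling replaces $G$ by $\mu^{-1}G$ and $\sigma$ by $\mu\sigma$, and leaves $B$ unchanged. By (3.2),
$$
\tfrac12\tfrac{d}{dt}\|d\|_1^2+c\|d\|_2^2\le C\big(\mu^{-1}+\|(\bar v,\mu\bar\theta)\|_{C^1}\big)\|d\|_1\|d\|_2+C\|d\|_1\|d\|_2^2+|r|_\mu\|d\|_1.
$$
If $c_0$ is small, the cubic term is absorbed as long as $\|d\|_1\le c_0$. Young's and Grönwall's inequalities, with a continuity argument, give $\|d\|_1\le E$ and a bound for $d$ in $L^2_tX^2$ on the interval of existence.

By (3.1) and (3.2), the solution also satisfies
$$
\begin{aligned}
\tfrac{d}{dt}\|y\|_2^2+c\|y\|_3^2&\le C\big(1+\|y\|_1^2\|y\|_2^2\big)\|y\|_2^2+C\|h\|_2^2,\\
\tfrac{d}{dt}\|y\|_k^2+c\|y\|_{k+1}^2&\le C\big(1+\|y\|_3^2\big)\|y\|_k^2+C\|h\|_k^2\qquad(k\ge3).
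\end{aligned}
$$
Thus a bound in $L^\infty_tX^1\cap L^2_tX^2$ prevents blow-up. It also bounds every $X^k$ norm away from $t=0$, independently of the higher norms of $y_0$. To see this, apply each inequality starting from a time at which the relevant norm is at most its time average. The last assertion follows from these bounds, convergence in $X^1$, and interpolation. ∎

From now on, the *residual* of a smooth path $\bar y$ is $\partial_t\bar y+L\bar y+B(\bar y,\bar y)-g$.

**Definition 3.2.** Let $y,y'\in X^\infty$ and $\tau\ge0$. We write $y\rightsquigarrow_\tau y'$ if, for each $\varepsilon>0$, there are a time $t>0$ with $|t-\tau|<\varepsilon$ and a control in $C_c^\infty((0,t);\mathbb R^{71})$ whose solution from $y$ is smooth on $[0,t]$ and ends within $\varepsilon$ of $y'$ in $X^1$. We omit $\tau$ when it is zero.

Proposition 3.1 gives continuous dependence in $X^1$ for a fixed control. Hence $y\rightsquigarrow_\tau y'\rightsquigarrow_{\tau'}y''$ implies $y\rightsquigarrow_{\tau+\tau'}y''$. The relation is also preserved under limits of the time and under $X^1$ limits of the target within $X^\infty$. It follows that
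$$\mathcal C=\{\zeta\in X^\infty:\ y\rightsquigarrow y+s\zeta\ \text{ for all }y\in X^\infty,\ s\ge0\}$$
is a closed convex cone. Define
$$\mathcal H=\{\eta:\pm(0,\eta)\in\mathcal C\},\qquad\mathcal V=\{\xi:(\xi,0)\in\mathcal C\}.$$
Then $\mathcal H$ is a closed linear space and $\mathcal V$ is a closed convex cone.

The next lemma contains versions of the scaling limits of [3]. We include proofs in the present setting.

**Lemma 3.3.**

1. *The profiles (2.4) belong to $\mathcal H$.*
2. *If $\pm\xi\in\mathcal V$, then $-Q(\xi)\in\mathcal V$.*
3. *If $\eta\in\mathcal H$, then $y\rightsquigarrow Y_\eta y$ for all $y\in X^\infty$, where*
$$Y_\eta(v,\theta)=\big(v+G\eta,\ \theta-A'\eta-U(v+\tfrac12G\eta)\eta\big).$$

*Proof.* Each limit is taken on $[0,\delta]$ with $\delta\to0$. We write $s=t/\delta$.

(1) Take $a\in C_c^\infty(0,1)$ and the control $u_j=\delta^{-1}a(s)$. The path $y+(0,\eta_j\int_0^sa)$ solves the controlled equation up to a bounded error. Proposition 3.1 with $\mu=1$ shows that the endpoint of the solution tends to $y+(0,\eta_j\int_0^1a)$.

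(2) The path
$$\bar y=y+\big(\delta^{-1/2}\xi-sQ(\xi),0\big)$$
has residual $O(\delta^{-1/2})$ in $X^1$, and $\Lambda=O(1)$ for $\mu=1$. Therefore
$$y\rightsquigarrow_\delta S_\delta\big(y+(\delta^{-1/2}\xi,0)\big)-(\delta^{-1/2}\xi,0)=y-(Q(\xi),0)+O(\delta^{1/2}).$$
Let $\delta\to0$, and apply the result to all multiples of $\xi$.

(3) The path
$$\bar y=\Big(v+sG\eta,\ \delta^{-1}\eta+\theta-sA'\eta-U\big(sv+\tfrac{s^2}{2}G\eta\big)\eta\Big)$$
has residual $O(1)$, because the terms of order $\delta^{-1}$ cancel. With $\mu=\delta^{1/2}$ we have $\Lambda=O(1)$ and $E=O(\delta)$. Hence, in $X^1$,
$$y\rightsquigarrow_\delta S_\delta\big(y+(0,\delta^{-1}\eta)\big)-(0,\delta^{-1}\eta)=Y_\eta y+O(\delta^{1/2}).$$
Letting $\delta\to0$ finishes the proof. ∎

**Corollary 3.4.** *One has $C_c^\infty(\Omega)\subset\mathcal H$. Moreover, $\mathcal V$ is an $O$-cone for every $O$ as in Definition 2.2 with $C_c^\infty(O)\subset\mathcal H$.*

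*Proof.* A direct computation gives
$$Y_{-\eta-\eta'}Y_{\eta'}Y_\eta\,y=y-\tfrac12\big(0,\{\eta,\eta'\}\big).$$
By bilinearity, $\mathcal H$ is stable under the bracket, and Theorem 2.1 applies.

If $\eta\in C_c^\infty(O)$, the temperature increment in $Y_\eta$ also belongs to $C_c^\infty(O)$. It can therefore be removed, so $G\eta\in\mathcal V$. The second condition in Definition 2.2 is Lemma 3.3(2). ∎

Elements of $\mathcal C$ can also be used as time-dependent forces.

**Lemma 3.5.** *Let $\bar y$ be a smooth path in $X^\infty$ on $[0,\tau]$ whose residual $r(t)$ belongs to $\mathcal C$ for every $t$. Then $\bar y(0)\rightsquigarrow_\tau\bar y(\tau)$.*

*Proof.* Put $\delta=\tau/n$ and $t_j=j\delta$, and define
$$y^0=\bar y(0),\qquad y^{j+1}=S_\delta y^j+\delta r(t_j).$$
On $[t_j,t_{j+1}]$, the path $\bar y(t)-(t-t_j)r(t_j)$ has residual $O(\delta)$, uniformly in $j$. For large $n$, Proposition 3.1 shows inductively that the states $y^j$ are defined and that
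$$\|y^{j+1}-\bar y(t_{j+1})\|_1\le e^{C\delta}\big(\|y^j-\bar y(t_j)\|_1+C\delta^2\big).$$
Thus $y^n\to\bar y(\tau)$ in $X^1$. Since $y^j\rightsquigarrow_\delta y^{j+1}$, the assertion follows. ∎

### 3.2. Controllability of the temperature

By Corollary 3.4, $\mathcal V$ is an $\Omega$-cone. Stirring fields are understood with respect to this cone.

**Proposition 3.6.** *Let $W$ be a stirring field and let $\Psi$ be the time-one flow of $U(W)$. If $\eta\in\mathcal H$, then $\eta\circ\Psi\in\mathcal H$.*

*Proof.* Linearization around $W$ produces the term $w(v)\partial_zW$, which loses a derivative. We cancel it up to an operator of finite rank.

**Step 1. A modified equation.** Let $(K_i)$ be a basis of $\mathcal K(D)$. Choose horizontal fields $e_i\in C_c^\infty(\Omega)$ with $\int_\Omega e_i\cdot K_j=\delta_{ij}$, and set
$$Rv=\sum_ie_i\int_\Omega w(v)\,\partial_zW\cdot K_i,\qquad\mathcal N(v)=P\big(w(v)\partial_zW-Rv\big).$$
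The operator $R$ is bounded from $H^1$ to every $H^k$. By (2.8) and Theorem 2.3, $\pm\mathcal N(v)\in\mathcal V$ for all $v\in V^\infty$. Define
$$\mathcal M(v,\theta)=\Big(P\big(\nabla_{U(W)}v+\nabla_vW+Rv\big),\ U(W)\theta\Big).$$
The projection $P$ is orthogonal in $H^k$, and $U(W)$ is a smooth vector field on a closed manifold. The usual estimate for transport operators therefore gives
$$|\langle\mathcal My,y\rangle_k|\le C_k\|y\|_k^2\qquad(k\ge1).\tag{3.3}$$

Fix $y\in X^\infty$ and $a\in C_c^\infty(0,1)$ with $\int a=1$. For $\delta\ge0$, consider
$$\partial_sy^\delta+a(s)\big(\mathcal My^\delta+L(W,0)\big)+\delta\big(Ly^\delta+B(y^\delta,y^\delta)-g\big)=0,\qquad y^\delta(0)=y.\tag{3.4}$$

**Step 2. The limit $\delta\to0$.** By (3.3) and Galerkin approximation, the affine equation
$$\partial_s\tilde y+\mathcal M\tilde y+L(W,0)=0$$
is uniquely solvable in $X^\infty$, forward and backward in time. Let $\mathcal T_W$ be its time-one map. Then $y^0(1)=\mathcal T_Wy$. Both $\mathcal M$ and $L(W,0)$ are linear in $W$, so $\mathcal T_{-W}=\mathcal T_W^{-1}$.

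For $\delta>0$, equation (3.4) is semilinear parabolic, with the same local theory as (1.4). By (3.1) and (3.3), the difference $d=y^\delta-y^0$ satisfies
$$\tfrac12\tfrac{d}{ds}\|d\|_3^2+c\delta\|d\|_4^2\le C\|d\|_3^2+C\delta\big(1+\|d\|_3^2\big)\|d\|_4.$$
As long as $\|d\|_3\le1$, this implies $\frac{d}{ds}\|d\|_3^2\le C\|d\|_3^2+C\delta$. Hence, for small $\delta$, the solution is smooth on $[0,1]$ and $\|d\|_3=O(\delta^{1/2})$.

**Step 3. Transport, heating, and return.** On $[0,\delta]$, define
$$\bar y(t)=\big(\delta^{-1}a(s)W,0\big)+y^\delta(s),\qquad s=t/\delta.$$
By (3.4), its residual is
$$\Big(\delta^{-2}\big(a'W+a^2Q(W)\big)+\delta^{-1}a\,\mathcal N(v^\delta),\ 0\Big),$$
which belongs to $\mathcal C$. Lemma 3.5 gives $y\rightsquigarrow_\delta y^\delta(1)$, and Step 2 then gives $y\rightsquigarrow\mathcal T_Wy$.

The operator $\mathcal M$ does not couple velocity and temperature, and it acts on the temperature by transport. Therefore, for every $\lambda\in\mathbb R$,
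$$y\rightsquigarrow\mathcal T_{-W}\big(\mathcal T_Wy+(0,\lambda\eta)\big)=y+(0,\lambda\,\eta\circ\Psi).$$
Thus $\eta\circ\Psi\in\mathcal H$. ∎

**Theorem 3.7.** *One has $\mathcal H=\Theta^\infty$. Moreover, $Pb\in\mathcal V$ for every smooth even horizontal field $b$ that vanishes at $z=0,1$ and is orthogonal to $\mathcal K(M)$.*

*Proof.* By Corollary 3.4, Proposition 3.6, and Theorem 2.4, each point of $\mathcal O'=(M\setminus Z)\times(0,1)$ has a neighborhood whose test functions belong to $\mathcal H$. A partition of unity gives $C_c^\infty(\mathcal O')\subset\mathcal H$.

Points have zero $H^1$ capacity in dimension two. Logarithmic cutoffs in $x$ around $Z$ therefore show that $C_c^\infty(\mathcal O')$ is dense in $H_0^1(\mathcal O)$. Since $\mathcal H$ is closed, $\mathcal H=\Theta^\infty$.

By Corollary 3.4, $\mathcal V$ is now an $\mathcal O$-cone. Theorem 2.3 gives the second assertion for $b\in C_c^\infty(\mathcal O)$. Such fields remain dense in $H_0^1(\mathcal O)$ under the finitely many orthogonality constraints, so the general case follows by closedness. ∎

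### 3.3. Conclusion of Theorem 1.1

A short uncontrolled evolution makes the initial state smooth and respects (1.6). The target can be approximated in $X^k$ by smooth states with the same projection onto $\mathcal K(M)$. We may therefore assume that $y_0,y_T\in X^\infty$.

Put $m(t)=e^{-t\Pi A}\Pi v_0$. Let $\delta>0$ be small and set $\tau=T-\delta$.

**Step 1. A reference path.** On $[0,\tau]$, define
$$\tilde v=m(t)+(1-\Pi)\Big(\big(1-\tfrac t\tau\big)v_0+\tfrac t\tau v_T\Big),\qquad\bar\theta=\big(1-\tfrac t\tau\big)\theta_0+\tfrac t\tau\theta_T.$$
This path joins $y_0$ to
$$y_T^\delta=\big(v_T-m(T)+m(\tau),\ \theta_T\big).$$
For a smooth path $v$ in $V^\infty$, write
$$b[v]=\partial_tv+\nabla_{U(v)}v+fv^\perp-\nu_1\Delta v-\nu_2\partial_z^2v-G\bar\theta.$$
The velocity component of the residual of $(v,\bar\theta)$ is $Pb[v]$. To use Theorem 3.7, we need $b[v]$ to vanish on the lids.

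**Step 2. Correction on the lids.** Choose smooth even functions $k_0,k_1$ on $\mathbb R/2\mathbb Z$ with
$$k_i(j)=0,\qquad k_i''(j)=\delta_{ij}\quad(i,j\in\{0,1\}),\qquad\int_0^1k_i\,dz=0.$$
Set
$$e(t,x,z)=\nu_2^{-1}\sum_{i=0}^1k_i(z)\,b[\tilde v](t,x,i),\qquad\bar v=\tilde v+e.$$
The field $e(t)$ has zero vertical average, so $e(t)\in V^\infty$ and $\Pi e(t)=0$. It also vanishes on the lids. Hence $\pm e(t)\in\mathcal V$ by Theorem 3.7.

On the lids, $e$ and its horizontal and time derivatives vanish, as do $w(\tilde v)$ and $w(\bar v)$. Thus
$$b[\bar v]=b[\tilde v]-\nu_2\partial_z^2e=0\qquad\text{for }z\in\{0,1\}.$$
Furthermore, (1.5) gives
$$\Pi b[\bar v]=m'+\Pi A\bar v=m'+\Pi Am=0.$$
The temperature component of the residual of $(\bar v,\bar\theta)$ lies in $\Theta^\infty$. By Theorem 3.7, the whole residual therefore belongs to $\mathcal C$ at every time. Lemma 3.5 yields
$$y_0\rightsquigarrow(\bar v,\bar\theta)(0)\rightsquigarrow_\tau(\bar v,\bar\theta)(\tau)\rightsquigarrow y_T^\delta.$$

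**Step 3. The prescribed time and norm.** As $\delta\to0$, the states $y_T^\delta$ converge to $y_T$ in every Sobolev norm. By local well-posedness, we can fix $\delta$ so that $S_ty_T^\delta$ exists for $t\le2\delta$ and
$$\|S_\delta y_T^\delta-y_T\|_k<\varepsilon/2.$$
Step 2 provides controls of durations $\tau_n\to T-\delta$ whose endpoints $y^n$ converge to $y_T^\delta$ in $X^1$. Extend these controls by zero to $[0,T]$. By Proposition 3.1,
$$S_{T-\tau_n}y^n\longrightarrow S_\delta y_T^\delta\qquad\text{in }X^k.$$
For large $n$, the resulting solution exists on $[0,T]$ and satisfies $\|y(T)-y_T\|_k<\varepsilon$. ∎
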